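\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The isovariant Borsuk--Ulam property of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wasserman conjectured that an isovariant map between representations cannot
lower the codimension of the fixed space. We prove this for all alternating
groups, for all groups $\PSL_n(q)$, and for all but finitely many finite simple
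groups. It follows that the conjectured inequality holds for every finite group
up to an absolute constant factor.
\end{abstract}
\maketitle

\section{Introduction}

This article settles the alternating and the linear case of Wasserman's
isovariant Borsuk--Ulam conjecture \cite{Was}, and reduces the conjecture for
finite groups to finitely many simple groups.

\subsection{Background, the conjecture, and the main result}

A continuous $G$-map $f\colon V\to W$ between orthogonal representations is
\emph{isovariant} if $G_{f(v)}=G_v$ for all $v\in V$. One calls $G$ a
\emph{Borsuk--Ulam group} if the existence of such a map always implies
\begin{equation}\label{BU}
\dim V-\dim V^G\le \dim W-\dim W^G.
\end{equation}
For groups of prime order this is the classical Borsuk--Ulam theorem. Wasserman
stated his conjecture for compact Lie groups. We consider the finite case.

\begin{conj}[\cite{Was}]\label{Conj}
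Every finite group is a Borsuk--Ulam group.
\end{conj}

Wasserman showed that the class of Borsuk--Ulam groups is closed under
extensions. He also showed that it contains every simple group in which
$\sum_{r\mid |g|}1/r\le1$ for all elements $g$, the sum being over primes. This
condition fails as soon as there is an element of order $30$, and so it fails
for $A_n$ with $n\ge12$. Nagasaki and Ushitaki \cite{NU1,NU2} found further
examples, notably the groups $\PSL_2(q)$. Sumi \cite{Su1,Su2} treated the
inequalities coming from subquotients as a linear programming problem and so
obtained more simple groups, including alternating groups of small degree. As
far as we know, no family of simple groups of unbounded degree or unbounded Lie
rank has been handled before.

\begin{thm}\label{Main}
The following are Borsuk--Ulam groups:

{\rm (a)} the alternating group $A_n$, for every $n$;

{\rm (b)} the group $\PSL_n(q)$, for every $n$ and $q$;

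{\rm (c)} all but finitely many finite simple groups.
\end{thm}

Nagasaki \cite{Na} proved that for each $G$, inequality (\ref{BU}) holds after
its left side is multiplied by some $c_G>0$. For finite groups we can now remove
the dependence on $G$.

\begin{cor}\label{MainCor}
There is a constant $c>0$ such that
$$c\,(\dim V-\dim V^G)\le \dim W-\dim W^G$$
for every finite group $G$ and every isovariant $G$-map $V\to W$. One may take
$c=1$ if $G$ has no composition factor in a certain finite list.
\end{cor}

We do not prove Conjecture~\ref{Conj} in full. The list of simple groups left
over in Theorem~\ref{Main}(c) is finite, but we have not made it explicit.

\subsection{Two methods}

For $H\le G$, let $h(H)$ be the right side of (\ref{BU}) minus the left side,
with $H$ in place of $G$. For $H=\gen g$, this number compares the
multiplicities of the eigenvalue one of $g$ on $V$ and on $W$. We study it by
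two methods that loosely resemble those of Hiss and Lutowski \cite{HL}, although their theorems
are not used.

Their \emph{restriction method} transfers a question on the eigenvalue one in a
coset to a subgroup normalized by a suitable representative, and to an invariant
component of the module. Our first method passes to the fixed spaces of a normalized
subgroup. In particular, it replaces a nilpotent subgroup by one whose
$h$-value is not much smaller (Lemma~\ref{Descent}). As in \cite{HL}, the most
useful normalizing elements are involutions, and for linear groups we restrict
to parabolic subgroups. This gives parts (a) and (b).

Their \emph{large degree method} proves that a multiplicity is positive by
comparing one main term of a character sum with a uniform bound for the other
terms. Here the main term comes from tori, and the uniform bound is given by the
maximum of $h$ on abelian subgroups. Our characters are virtual, so the
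orthogonality relations give no bound. We use our first method instead to
show that this maximum is not much larger than the main term.

\subsection{Outline of the paper}

Sections~\ref{Prelim} and~\ref{Reduction} turn the problem into one on class
functions. Sections~\ref{Alt} and~\ref{Lin} treat the alternating and the linear
groups. Section~\ref{Large} deals with groups of Lie type over large fields, and
Section~\ref{Classical} with classical groups of large dimension.

\section{Notation and preliminaries}\label{Prelim}

\subsection{Groups and numbers}
All groups are finite, apart from the algebraic groups in
Subsection~\ref{Bounded}, and $r$ denotes a prime. We write $g_r$ and $g_{r'}$
for the $r$-part and the $r'$-part of an element, and use the same notation for
integers and nilpotent groups. The functions of Euler and M\"obius are $\varphi$
and $\mu$. We put
$$\lambda(G)=\prod_{r\mid |G|}\frac{r+1}{r-1}=O\bigl((\log\log|G|)^2\bigr).$$

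\subsection{Admissible functions}

The following definition is a form of the set-up in \cite{Was,NU1,Su1}.

\begin{defn}
Let $\psi$ be a real class function on $G$. Write $h(H)$ for its mean on a
subgroup $H$, and put $h(g)=h(\gen g)$. We call $\psi$ \emph{admissible} if
$\psi(1)=0$, if $\psi(g)$ depends only on $\gen g$, and if $h(H)\le h(K)$
whenever $H\unlhd K\le G$ and $|K:H|$ is prime. We call $G$ \emph{positive} if
$h(G)\ge0$ for every admissible $\psi$.
\end{defn}

From now on $\psi$ is admissible. Then $h(H)\le h(K)$ if $H\unlhd K$ with
solvable quotient, and $0\le h(H)\le h(K)$ if $H\le K$ with $K$ nilpotent. If
$G\unlhd\hat G$, the average of the $\hat G$-conjugates of $\psi$ is admissible
and has the same mean on $G$.

\begin{lem}\label{Quot}
Let $N\unlhd K\le G$. Define $\psi_N(gN)$ as the mean of $\psi$ on $gN$ minus
$h(N)$. Then $\psi_N$ is admissible on $K/N$, and its mean on $HN/N$ is
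$h_N(H):=h(HN)-h(N)$.
\end{lem}
\begin{proof}
If $a$ is prime to $|G|$, then $x\mapsto x^a$ maps $gN$ bijectively onto $g^aN$.
So $\psi_N(gN)$ depends only on $\gen{gN}$. The rest is immediate.
\end{proof}

\begin{lem}\label{Cyc}
If $g$ has order $e$, then
\begin{equation}\label{Moeb}
\psi(g)=\frac e{\varphi(e)}\sum_{d\mid e}\frac{\mu(d)}d\,h(g^d).
\end{equation}
Hence $|\psi(g)|\le\lambda(G)h(g)$. If $g$ is an $r$-element, then
$h(g)\le\psi(g)\le\frac r{r-1}h(g)$. If $e$ has at most two prime divisors, then
$\psi(g)\ge h(g)/6$.
\end{lem}
\begin{proof}
Apply M\"obius inversion to $e\,h(g)=\sum_{d\mid e}\varphi(e/d)\psi(g^d)$, and
use $0\le h(g^d)\le h(g)$.
\end{proof}

\begin{lem}\label{Sub}
Let $P$ be an $r$-subgroup centralizing a nilpotent $r'$-subgroup $N$.

{\rm (a)} $\langle-\psi,\theta\rangle_P\ge0$ for every non-trivial irreducible
character $\theta$ of $P$.

{\rm (b)} If $P=\gen{A,B}$, then $h(PN)\le h(AN)+h(BN)$.

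{\rm (c)} There is $x\in P$ with $h(PN)\le2h(\gen xN)$.
\end{lem}
\begin{proof}
(a) The character $\theta$ is induced from a linear character $\xi$ of some
$K\le P$, of order $e>1$. All generators of $\gen\xi$ have the same inner
product with $\psi$. Therefore
$\varphi(e)\langle-\psi,\xi\rangle_K=h(\ker\xi^r)-h(\ker\xi)\ge0$.

(b) By (a) we have $\psi_N=\sum_\theta a_\theta(\theta(1)-\theta)$ on $P$, with
$a_\theta\ge0$. So for $H\le P$, the number $h_N(H)$ is a fixed non-negative
combination of codimensions of fixed spaces of $H$. Hence
$h_N(P)\le h_N(A)+h_N(B)$. Now use $h(N)\ge0$.

(c) Choose $x$ with $\psi_N(x)\ge h_N(P)$ and apply Lemma~\ref{Cyc}.
\end{proof}

\section{The reduction to simple groups}\label{Reduction}

\subsection{Normalized subgroups}

\begin{lem}\label{Coset}
If an $r$-element $x$ normalizes $K\le G$, then the mean of $\psi$ on $xK$ is at
least $h(K)$.
\end{lem}
\begin{proof}
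By Lemma~\ref{Cyc}, $\psi_K(xK)\ge0$.
\end{proof}

\begin{lem}\label{Descent}
Let $x\in G$ have order $e$ and normalize a nilpotent subgroup $K$. Then the
nilpotent group $K^*=\prod_r\gen{x_r}C_{K_r}(x_{r'})$ satisfies
$$h(K)\le\frac e{\varphi(e)}\,h(K^*).$$
\end{lem}
\begin{proof}
First let $x$ be an $r$-element, and put $C=C_{K_{r'}}(x)$ and $N=K_r\times C$.
For $y\in xK_r$, coprime action shows that $yK_{r'}$ is a disjoint union of
conjugates of $yC$. Thus $\psi$ has the same mean on $xK$ as on $xN$. By
Lemmas~\ref{Coset} and~\ref{Cyc},
$$h(K)\le h(N)+\psi_N(xN)\le h(N)+\tfrac r{r-1}h_N(x)
\le\tfrac r{r-1}h(\gen xN).$$
In general, apply this to the elements $x_r$ one after another.
\end{proof}

\subsection{Extensions}

\begin{prp}\label{Red}
Positive groups are Borsuk--Ulam groups. Solvable groups are positive, and so are
quotients and extensions of positive groups.
\end{prp}
\begin{proof}
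Let $f\colon V\to W$ be isovariant, and put $\chi=\chi_W-\chi_V$. Let $\psi(g)$
be the mean of $\chi(1)-\chi$ on the generators of $\gen g$. Then
$$h(H)=(\dim W-\dim W^H)-(\dim V-\dim V^H).$$
If $H\unlhd K$, then $f$ restricts to an isovariant $K/H$-map $V^H\to W^H$. So
$\psi$ is admissible, by the Borsuk--Ulam theorem for groups of prime order, and
$h(G)\ge0$ is (\ref{BU}). For quotients, inflate $\psi$. For extensions, use
$h(G)=h(N)+h_N(G)$. The solvable case is clear.
\end{proof}

\section{The alternating groups}\label{Alt}

An admissible function on a cyclic group of order $30$ can be negative on the
generators. We show that this cannot happen for a long cycle in a symmetric
group.

\subsection{Two estimates}

\begin{lem}\label{Rigid}
Let $m$ be odd, let $z$ be a permutation all of whose cycles have length $m$,
and let $y\in\gen z$ have prime order $r$.

{\rm (a)} Suppose that $z\in G=S_{2m}$, and let $t$ be an involution which
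inverts $z$ and preserves both its cycles. Then
$h(z)\le\psi(t)\le\frac{2r}{r-1}h(y)$.

{\rm (b)} Suppose that $z\in G=A_m$ and that $m$ has at least three prime
divisors. Then $h(z)\le\frac{8r}{r-1}h(y)$.
\end{lem}
\begin{proof}
Let $y$ have $b$ cycles. Take an elementary abelian $2$-group $B\le S_b$, and let
$E\le B\wr\gen y$ consist of the tuples in $B^r$ with product $1$. Then $E$
consists of even permutations and $C_E(y)=1$. So all elements of $yE$ are
conjugate to $y$. By Lemmas~\ref{Coset} and~\ref{Cyc},
\begin{equation}\label{Frob}
\psi(v)\le2h(E)\le2\psi(y)\le\tfrac{2r}{r-1}h(y)\qquad(v\in E).
\end{equation}

(a) All elements of $t\gen z$ are conjugate to $t$, so $h(z)\le\psi(t)$. Here
$b\equiv2\pmod4$. Let $B$ be the product of $(b-2)/4$ regular four groups and
one group generated by a transposition, with disjoint supports. As $r\ge3$, some
element of $E$ has all its four group coordinates non-trivial, as well as $r-1$
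of the remaining $r$ coordinates. It is a product of $m-1$ disjoint
transpositions, and hence conjugate to $t$.

(b) Here $b\ge15$ is odd. Let $B$ be generated by $(b-1)/2$ disjoint
transpositions. Then $E$ contains products of $j$ disjoint transpositions for
all even $j\le(r-1)(b-1)/2$, and this even bound exceeds $m/4$. So every
involution of $A_m$ is a product of at most two disjoint conjugates of elements
of $E$. Let $\tau$ be the maximum of $\psi$ on involutions. By (\ref{Frob}) and
Lemma~\ref{Sub}(b), $\tau\le\frac{4r}{r-1}h(y)$.

It remains to show that $h(z)\le2\tau$. Identify the points with
$\prod_s\Z/m_s$, where $s$ runs over the prime divisors of $m$, so that $z$ is a
translation. Let $t_s$ be negation in the coordinate $s$, and put $t=\prod t_s$.
If $t$ is even, then $h(z)\le\tau$ by Lemma~\ref{Coset}. Otherwise some $t_s$ is
odd, and $x=tt_s$ is even. Lemma~\ref{Descent} gives
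$h(z)\le2h(\gen x\times\gen{z_s})$. Let $v$ act trivially on $\Z/m_s$, and on
$\Z/m_{s'}$ as one of the transpositions of $x$. Then $t_sv$ is an even
involution inverting $\gen x\times\gen{z_s}$. So this group has $h$-value at
most $\tau$.
\end{proof}

Let $\Pi$ be a set of $\omega$ odd primes, and let $0\le\gamma\le1/2$. Put
$v_r=1/(r-1)$ and $u_r=1-\gamma+v_r$. Let $\Sigma_\gamma^-$, respectively
$\Sigma_\gamma^+$, be the sum of
$$\prod_{r\in J}v_r\prod_{r\in\Pi\setminus J}u_r$$
over the subsets $J\subseteq\Pi$ of odd, respectively positive even, size.

\begin{lem}\label{Num}
{\rm (a)} If $\omega\le6$, then $\Sigma_0^+\le0.9$ and
$\Sigma_{1/2}^-+2\Sigma_{1/2}^+\le1$.

{\rm (b)} If $\omega\ge7$, then $\Sigma_{1/2}^-+5\Sigma_{1/2}^+\le1$.

{\rm (c)} We always have $\Sigma_{1/8}^+\le1$.
\end{lem}
\begin{proof}
By monotonicity we may assume that $\Pi$ consists of the first $\omega$ odd
primes. With $\sigma_\gamma=\prod(u_r+v_r)$ we have
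$$2\Sigma^-_\gamma=\sigma_\gamma-(1-\gamma)^\omega,\qquad
2\Sigma^+_\gamma=\sigma_\gamma+(1-\gamma)^\omega-2\prod u_r.$$
The sum $\Sigma_0^+$ increases with $\omega$, and equals $0.880\ldots$ for
$\omega=6$. For $\omega=1,2,3,4$, the values of $\Sigma_{1/2}^-+2\Sigma_{1/2}^+$
are $\frac12,\frac78,\frac{15}{16},\frac{119}{160}$. For $\omega\ge5$ this sum is
at most $\frac32\sigma_{1/2}\le\frac78$. For $\omega\ge7$ we have
$\Sigma_{1/2}^-+5\Sigma_{1/2}^+\le3\sigma_{1/2}<\frac34$. This proves (a) and (b).

Let $\gamma=1/8$. Then $u_r+v_r\le1$ for $r\ge17$, which gives
$\sigma_\gamma<7/2$ and $\Sigma^-_\gamma<7/4$. For $\omega\le6$ we have
$\Sigma_\gamma^+\le\Sigma_0^+\le0.9$. Adjoining a prime $r$ replaces
$\Sigma^+_\gamma$ by $u_r\Sigma^+_\gamma+v_r\Sigma^-_\gamma$. This is less than
$1$ for $r=19$, and $u_r+\frac74v_r\le1$ for $r\ge23$.
\end{proof}

\subsection{Long cycles}

\begin{prp}\label{Cycle}
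Let $G=S_k$ with $k$ even, or $G=A_k$ with $k$ odd. Then $\psi(c)\ge0$ for every
$k$-cycle $c$.
\end{prp}
\begin{proof}
Put $C=\gen c$ and $C_0=\gen{c^2}$, and let $\Pi$ be the set of odd prime
divisors of $k$. Put $\rho=\prod_{r\in\Pi}(1-1/r)$. For $J\subseteq\Pi$, let
$d_J=\prod_{r\in J}r$, and write $C_0=N_J\times C_J$, where $C_J$ is the Hall
$J$-subgroup. Put
$$\eta_J=h(C_0)-h(N_J)=h_{N_J}(C_J).$$
Let $m=|C_J|$. The group $N_J$ is semiregular, with $m$ orbits if $k$ is odd and
$2m$ orbits if $k$ is even. So $G$ contains $N_J\times A_m$, respectively
$N_J\times S_{2m}$, in product action, with $C_J$ in the second factor. We apply
Lemma~\ref{Rigid} to $\psi_{N_J}$ on this factor.

Put $\gamma=1/8$ for odd $k$ and $\gamma=1/2$ for even $k$. Let $r\in J$, and
assume $|J|\ge3$ if $k$ is odd. Then the lemma gives
$\eta_J-\eta_{J\setminus\{r\}}\ge\gamma(1-1/r)\eta_J$. Since
$\eta_\Pi\le h(C_0)$, downward induction on $J$ yields
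\begin{equation}\label{Decay}
\frac{\eta_J}{\rho\,d_J}\le
h(C_0)\prod_{r\in J}v_r\prod_{r\in\Pi\setminus J}u_r
\end{equation}
for all $J$ if $k$ is even, and for $|J|\ge2$ if $k$ is odd.

Let $k$ be odd. Then $h(C)-\eta_J\le h(c^{d_J})\le h(C)$. By (\ref{Moeb}),
(\ref{Decay}) and Lemma~\ref{Num}(c), we get
$\psi(c)\ge h(C)(1-\Sigma^+_{1/8})\ge0$.

Let $k$ be even, and let $P$ be the Sylow $2$-subgroup of $C$. Put
$\zeta_J=h(C)-h(PN_J)$. Now (\ref{Moeb}) gives
\begin{align*}
\psi(c)&=\sum_J\frac{(-1)^{|J|}}{\rho\,d_J}
\bigl(2h(c^{d_J})-h(c^{2d_J})\bigr)\\
&\ge2h(C)-h(C_0)-\sum_{|J|\text{ odd}}\frac{\eta_J}{\rho\,d_J}
-2\sum_{|J|>0\text{ even}}\frac{\zeta_J}{\rho\,d_J}.
\end{align*}
If $|\Pi|\le6$, use $\zeta_J\le h(C)-h(C_0)+\eta_J$ to obtain
$$\psi(c)\ge2\bigl(h(C)-h(C_0)\bigr)(1-\Sigma_0^+)
+h(C_0)(1-\Sigma_{1/2}^--2\Sigma_{1/2}^+)\ge0.$$

Suppose that $|\Pi|\ge7$, and let $|J|\ge2$. Identify the points with
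$\Z/(k/m)\times\Z/m$, and let $t$ be negation in the second coordinate. Then $t$
centralizes $PN_J$, and $\gen tPN_J/N_J$ is a four group. We apply
Lemma~\ref{Coset}, then Lemma~\ref{Sub}(b) in this four group, and finally
Lemma~\ref{Rigid}(a) with a prime $r\ge5$ in $J$. This gives
$$\zeta_J\le\psi_{PN_J}(t)\le\psi_{N_J}(t)\le\tfrac52\eta_J.$$
Hence $\psi(c)\ge h(C_0)(1-\Sigma_{1/2}^--5\Sigma_{1/2}^+)\ge0$.
\end{proof}

\begin{thm}\label{AltThm}
Every alternating group is positive.
\end{thm}
\begin{proof}
We use induction on $n$. Partition $A_n$ according to the cycle $c$ through the
point $1$, and let $k$ be the length of $c$. If $k\ge n-1$, then $k$ is odd, the
part is $\{c\}$, and $\psi(c)\ge0$. If $k\le n-2$, the part is a coset of
$N=A_{n-k}$. It is a $k$-cycle in
$\bigl((S_k\times S_{n-k})\cap A_n\bigr)/N\cong S_k$. By
Proposition~\ref{Cycle} for $\psi_N$, the mean of $\psi$ on this coset is at
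least $h(N)$, which is non-negative by induction.
\end{proof}

\section{The linear groups}\label{Lin}

We use standard facts on Lusztig induction $R_L$ and restriction ${}^*\!R_L$;
see \cite{DM}. A Singer torus of $\GL_m(Q)$ is a subgroup $\F_{Q^m}^*$.

\subsection{The unipotent contribution}

\begin{lem}\label{Green}
Let $U$ be the unitriangular subgroup and $T$ a Singer torus of $\GL_m(Q)$. Let
$\psi$ be a class function on $\GL_m(Q)$ which is admissible on $U$, and put
$D={}^*\!R_T(\psi)(1)$. Then $D\ge0$. If $Q\ge4$, then
$\frac56h(U)\le D\le\frac53h(U)$.
\end{lem}
\begin{proof}
For $J\subseteq\{1,\dots,m-1\}$, let $\theta_J$ be a linear character of $U$
which is non-trivial on exactly the simple root subgroups indexed by $J$. Put
$c_J=\prod_{i\in J}(Q^i-1)$, and let $a_J$ be the least positive integer with
$m-a_J\notin J$. Every class function $\chi$ of $\GL_m(Q)$ satisfies
$$\chi(1)=\sum_Jc_J\langle\chi,\theta_J\rangle_U,\qquad
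{}^*\!R_T(\chi)(1)=\sum_J(-1)^{|J|}a_J\langle\chi,\theta_J\rangle_U.$$
The first identity follows by iterating the decomposition of a representation
into its derivatives on the mirabolic subgroup \cite[\S13]{Ze}. The second is
the expansion $p_m=\sum_\alpha(-1)^{m-l}\alpha_l\,e_{\alpha_1}\cdots
e_{\alpha_l}$ of a power sum, over the compositions $\alpha$ of $m$. Here the
elementary symmetric function $e_j$ corresponds to the Gelfand--Graev character
of $\GL_j(Q)$, products correspond to Harish-Chandra induction, and $p_m$
corresponds to $\sum_\theta R_T(\theta)$.

Take $\chi=-\psi$ and put $w_J=\langle\chi,\theta_J\rangle_U$. Then
$w_\emptyset=-h(U)$, and $w_J\ge0$ for $J\ne\emptyset$ by Lemma~\ref{Sub}(a).
Thus
$$h(U)=\sum_{J\ne\emptyset}c_Jw_J,\qquad
D=\sum_{J\ne\emptyset}\bigl(c_J-(-1)^{|J|}a_J\bigr)w_J.$$
Note that $|J|\ge a_J-1$. For even $|J|>0$ this gives $a_J\le c_J$, and even
$a_J\le c_J/6$ if $Q\ge4$. For odd $|J|$ and $Q\ge4$ it gives
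$a_J\le\frac23c_J$. The lemma follows.
\end{proof}

\subsection{Singer tori}

\begin{prp}\label{Singer}
Let $G$ be $\GL_k(q)$ or $\SL_k(q)$, and let $\psi$ be invariant under
$\GL_k(q)$. Let $T_k$ be a Singer torus of $\GL_k(q)$. Then
$\langle\psi,R_{T_k}(1)\rangle_G\ge0$.
\end{prp}
\begin{proof}
For $d\mid k$, put $S_d=\F_{q^d}^*\cap G$, and let $U_d$ be the unitriangular
subgroup of $L_d=\GL_{k/d}(q^d)$. For $e\mid d$, let $D(e,d)$ be the number
which Lemma~\ref{Green} attaches to $L_d$ and the function $\psi_{S_e}$,
extended by zero. Note that $D(e,k)=0$.

An element of $T_k$ of degree $d$ over $\F_q$ has centralizer $L_d$. The
character formula for ${}^*\!R_{T_k}$ and M\"obius inversion over subfields
therefore give
\begin{align*}
|S_k|\,\langle\psi,R_{T_k}(1)\rangle_G
&=\sum_{e\mid d\mid k}\mu(d/e)\,|S_e|\bigl(h(S_e)+D(e,d)\bigr)\\
&=|S_k|h(S_k)+\sum_{d\mid k,\,d<k}\ \sum_{e\mid d}\mu(d/e)\,|S_e|D(e,d).
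\end{align*}
We have $|S_e|/|S_d|\le\gcd(d/e,q-1)(q^e-1)/(q^d-1)$. The sum of these bounds
over the proper divisors $e$ of $d$ is at most $1/2$ for $d=2$, at most $1/7$
for $d=3$, and at most $q/(q^{d/2}+1)$ for $d\ge4$. So
\begin{equation}\label{Half}
\sum_{e\mid d,\,e<d}|S_e|\le|S_d|/2 .
\end{equation}
The term with $d=1$ is non-negative. For $d>1$, Lemma~\ref{Green} gives
$$D(d,d)\ge\tfrac56h_{S_d}(U_d),\qquad
0\le D(e,d)\le\tfrac53h(S_dU_d)\le\tfrac53\bigl(h_{S_d}(U_d)+h(S_k)\bigr).$$
By (\ref{Half}), the inner sum for this $d$ is at least $-\frac56|S_d|h(S_k)$. A
second use of (\ref{Half}) completes the proof.
\end{proof}

\begin{thm}\label{LinThm}
The groups $\SL_n(q)$ and $\PSL_n(q)$ are positive.
\end{thm}
\begin{proof}
Let $G=\SL_n(q)$. We use induction on $n$, and may assume that $\psi$ is
invariant under $\GL_n(q)$. The trivial character of $\GL_n(q)$ is the average
of the $R_{T_w}(1)$ over $w\in S_n$. Sorting the elements $w$ by the length of
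the cycle through $1$, we get
$$1=\frac1n\sum_{k=1}^nR_{T_k\times\GL_{n-k}(q)}(1).$$
We pair each summand with $\psi$ on $G$. For $k=n$, use
Proposition~\ref{Singer}. For $k<n$, let $P\le G$ be the stabilizer of a
$k$-dimensional subspace, and let $N$ be the kernel of the surjection
$P\to\GL_k(q)$. On $G$, the summand is induced from the inflation of
$R_{T_k}(1)$ to $P$. Its inner product with $\psi$ is therefore
$h(N)+\langle\psi_N,R_{T_k}(1)\rangle_{\GL_k(q)}$. The first term is
non-negative by induction and Proposition~\ref{Red}, the second by
Proposition~\ref{Singer}.
\end{proof}

\section{Groups of Lie type over large fields}\label{Large}

\subsection{Bounded rank}\label{Bounded}

\begin{prp}\label{BddRank}
All but finitely many simple groups of Lie type of a given rank are positive.
\end{prp}
\begin{proof}
It suffices to treat $G=\mathbf G^F$, where $\mathbf G$ is simple and simply
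connected of fixed rank, and $F$ is a Steinberg morphism with parameter
$q\to\infty$. The proportion of elements that are not regular semisimple is
$O(1/q)$, both in $G$ and in each maximal torus $T$ of $G$. Let $g=su$ be the
Jordan decomposition of an element for which $M=h(g)$ is maximal. Then
$|\psi|\le\lambda(G)M$, and $\lambda(G)/q\to0$.

Let $TU$ be a Borel subgroup of $C_G(s)$ with $u\in U$. As $s$ is central in
$TU$, we have $M\le h(\gen sU)\le h(TU)$. For regular $t\in T$, all elements of
$tU$ are conjugate to $t$. Hence $h(T)\ge(1-o(1))M$. A regular semisimple element
lies in a unique maximal torus. With $\mathbf W$ the Weyl group, it follows that
$$h(G)=\frac1{|\mathbf W|}\sum_{w\in\mathbf W}h(T_w)+o(1)M
\ge\Bigl(\frac1{|\mathbf W|}-o(1)\Bigr)M.\qedhere$$
\end{proof}

\subsection{The classical groups}\label{Setup}

From now on, $V$ is a non-degenerate symplectic or orthogonal space over $\F_q$,
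or a non-degenerate unitary space over $\F_{q^2}$. Its dimension is $n$, and the
characteristic is $p$. Let $I=I(V)$ be the isometry group, and let $G=G(V)$ be
$\mathrm{Sp}(V)$, $\Omega(V)$ or $\mathrm{SU}(V)$. Then $I/G$ is cyclic or a four
group, of order at most $q+1$. We write $\GL^+=\GL$ and $\GL^-=\mathrm{GU}$.

We recall the structure of centralizers; see \cite{Wall}. An abelian
$p'$-subgroup $S\le G$ determines a decomposition
\begin{equation}\label{Dec}
V=V_0\perp V_1\perp V_2\perp\cdots.
\end{equation}
Here $S$ has only the eigenvalues $\pm1$ on $V_0$, and $V_0=0$ in the unitary
case. For $i>0$, the group $C_I(S)$ induces some $\GL_m^\varepsilon(q^d)$ on
$V_i$, and $S$ acts through its center $Z_i$. In the unitary case,
$\varepsilon=(-1)^d$.

\begin{prp}\label{SmallDim}
There is $q_0$ such that $G$ is positive whenever $q\ge q_0$ and $q\ge n^4$.
\end{prp}
\begin{proof}
Let $g=su$ be a Jordan decomposition. Take (\ref{Dec}) for $S=\gen s$, and put
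$Z=G\cap\prod Z_i$. For $z\in Z$, call $zg$ \emph{generic} if $zs$ and $s$ have
the same eigenspaces over the algebraic closure. A generic element determines
the same $Z$. So the sets of generic elements of these cosets $Zg$ form a
partition of $G$.

The ratio of the scalars by which $z$ acts on two different eigenspaces of $s$ is
a character $\alpha$ of $Z$. We claim that $|\alpha(Z)|\ge(q-1)/(4n)$. On
$\prod Z_i$ the image of $\alpha$ has order at least $(q-1)/2$, and this suffices
unless $V$ is unitary. Let $V$ be unitary. If the eigenspaces belong to different
components, of dimensions $a$ and $b$, use the scalars $(\xi^b,\xi^{-a})$ with
$\xi^{q+1}=1$. If both belong to $V_i$, note that $Z_i\cap G$ and the scalars
generate a subgroup of index at most $n$ in $Z_i$. This proves the claim. Hence
the proportion of non-generic elements in $Zg$ is $O(n^3/q)$.

Let $A$ be the abelian group $\gen gZ$. As $s^2\in Z$, the order of $A/Z$ has at
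most two prime divisors. By Lemma~\ref{Cyc}, the mean of $\psi$ on $Zg$ is at
least $h(A)/6$, and $|\psi|\le\lambda(G)h(A)$ on $A$. Since
$\lambda(G)n^3/q\to0$, the sum of $\psi$ over the generic elements is
non-negative for large $q$.
\end{proof}

\section{Classical groups of large dimension}\label{Classical}

We keep the notation of Subsection~\ref{Setup}. In Subsections~\ref{Reds}
and~\ref{Tori} we assume that $q\le n^4$, that $n$ exceeds a sufficiently large
absolute constant $n_0$, and that $\psi$ is $I$-invariant. Put
$$M=M(\psi)=\max\{h(A)\mid A\le G\text{ abelian}\}.$$
Let $\pi$ be the set of prime divisors of $q(q^2-1)$. It contains $2$ and $3$.
We write $a\ll b$ if $a\le\kappa(q)b$ for a function $\kappa(q)=q^{o(1)}$ which
does not depend on $V$ or $\psi$. For every constant $C$ we have
$C^{|\pi|}\ll1$.

\subsection{Reductions}\label{Reds}

Consider a component $V_i$ of (\ref{Dec}) with $i>0$. Write $d=d'l$, with $l$ odd
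and prime to $d'$. Then
\begin{equation}\label{Tens}
V_i=V_i'\otimes_{\F_q}\F_{q^l},
\end{equation}
where $V_i'$ is the corresponding space for $\GL^\varepsilon_m(q^{d'})$ and the
second factor carries the trace form. The group $I(V_i)$ contains
$$\GL^\varepsilon_{ml}(q^{d'})\ \ge\
\GL^\varepsilon_m(q^{d'})\otimes\GL^\varepsilon_l(q^{d'}),$$
and $Z_i$ lies in the second tensor factor. Unipotent classes of
$\GL_m^\varepsilon(q^d)$ are determined by their Jordan type. So we may choose
(\ref{Tens}) such that a given unipotent element lies in the first factor.

\begin{lem}\label{ToPi}
There is a $\pi$-element $g\in G$ with $M\ll(\log n)\,h(g)$.
\end{lem}
\begin{proof}
By Lemma~\ref{Sub}(c), $M\le2h(A)$ for some $A=S\times\gen u$, where $S$ is an
abelian $p'$-group and $u$ is unipotent. Use (\ref{Dec}) and (\ref{Tens}), with
$l$ the $\pi'$-part of $d$ and with $u$ in the first factors.

There is a $\pi$-element $x_i\in I(V_i')$ which centralizes $u$, induces
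$z\mapsto z^{q^2}$ on the center of $\GL_m^\varepsilon(q^{d'})$, and satisfies
$x_i\otimes1\in G$. In the unitary case, take the entrywise $q^2$-th power with
respect to an orthonormal basis, or a pair of dual bases, in which $u$ has
entries in $\F_{q^2}$. This map has determinant $1$. In the other cases, take an
isometry which is semilinear for $z\mapsto z^q$, and multiply it by an element of
$\GL_m^\varepsilon(q^{d'})$ so that it centralizes $u$. Let $x_i$ be the
$\pi$-part of its square.

Let $y_i$ be the map $z\mapsto z^{q^2}$ on $\F_{q^l}$. Put
$x=\prod x_i\otimes y_i$ and $y=\prod1\otimes y_i$. Then $x$ lies in $G$,
normalizes $A$, and has $\pi'$-part $y$. Moreover, $C_A(x)$ is a $\pi$-group. It
follows that $C_{A_r}(x_{r'})=1$ for $r\notin\pi$, since otherwise $x_r$ would
fix a non-trivial element of this $r$-group. The primes dividing $|x|$ lie in
$\pi$ or are at most $n$. So Lemma~\ref{Descent} and Mertens' estimate give
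$$h(A)\ll(\log n)\,h(\gen y\times R),$$
where $R$ is a nilpotent $\pi$-group acting on each $V_i$, $i>0$, through $V_i'$.

As $l$ is odd, $\F_{q^l}$ has a self-dual normal basis over $\F_q$ \cite{LW}. In
this basis $y_i$ is an $l$-cycle. Let $t_i$ be a permutation matrix inverting it,
multiplied by $\pm1$ so that $\det t_i=1$. Then $t=\prod1\otimes t_i$ lies in
$\prod\SL^\varepsilon_{ml}(q^{d'})\le G$. It inverts $y$ and centralizes $R$. By
Lemma~\ref{Descent}, $h(\gen y\times R)\le2h(\gen tR)$. Finally, apply
Lemma~\ref{Sub}(c) for each $r\in\pi$.
\end{proof}

Call an element \emph{short} if the order of its semisimple part divides
$q^2-1$ and its Jordan blocks have size at most $10$.

\begin{lem}\label{ToShort}
For every $\pi$-element $g\in G$ there is a short element $g'\in G$ with
$h(g)\ll h(g')$.
\end{lem}
\begin{proof}
We treat one prime $r\in\pi$ at a time. We show that $g_r$ lies in an
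$r$-subgroup of $C_G(g_{r'})$ which is generated by three subgroups consisting
of short elements. By Lemma~\ref{Sub}(b),(c), we may then replace $g_r$ by a
short element, at the cost of a factor $6$.

First let $r=p$. A Sylow $p$-subgroup of $C_G(g_{p'})$ is a direct product of
maximal unipotent subgroups of classical groups. A unitriangular group is
generated by two products of commuting simple root subgroups, whose elements have
Jordan blocks of size at most $2$. In a group preserving a form of Witt index
$w\ge4$, the commutator relations show that a maximal unipotent subgroup is
generated by its intersections with the Levi subgroup $\GL_w$ and with the
standard classical subgroup of Witt index $4$. A classical group of Witt index at
most $4$ acts in dimension at most $10$. This gives the three subgroups.

Next let $r\ne p$ be odd. Use (\ref{Dec}) for $\gen{g_{p'}}$, and (\ref{Tens})
with $l=d_r$. Every prime dividing $|g_{p'}|$ divides $q^2-1$. So the eigenvalues
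of $g_{r'}$ have degree prime to $r$, and we may assume that $g_{r'}$ lies in the
first tensor factors. The element $g_r$ lies in the second factors
$\GL_l^\varepsilon(q^{d'})$. Wherever it is non-trivial, $r$ divides
$q^{d'}-\varepsilon$, and the Sylow $r$-subgroups of that factor are monomial
\cite{Weir}. Hence $g_r=bv$, where $b$ is diagonal of order dividing
$(q^{2d'}-1)_r=(q^2-1)_r$, and $v$ is an $l$-cycle on each factor.

An $l$-cycle is a product $v_1v_2$, where $v_1^r=v_2^r=1$ and $\gen{v_1,v_2}$ is
an $r$-group. Indeed, given such a pair in $S_{l/r}$, take the top $r$-cycle and
$(v_1,v_2,1,\dots,1)$ in $S_{l/r}\wr C_r$. So $g_r=bv_1v_2$. Here $v_1,v_2\in G$,
hence $b\in G$, and the three elements generate an $r$-group.

Finally let $r=2\ne p$, so that $g_{2'}$ is already short. Consider a component
on which $g_2^{q^2-1}\ne1$. There $\varepsilon=+$, and $d\ge4$ is a power of $2$.
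So on this component $g_2$ lies in a group $\GL_{d/2}(q^2)$ centralizing
$g_{2'}$. As $q^2\equiv1\pmod4$, the Sylow $2$-subgroups of this group are
monomial \cite{CF}. Its permutation matrices lie in $G$, and we argue as before.
\end{proof}

Let $w$ be the Witt index of $V$. Put $Q=q^2$ in the unitary case and $Q=q$
otherwise, so that $\SL_w(Q)\le G$. For even $k\le w/2$, let $x_k\in\SL_w(Q)$ be
a permutation matrix with $k$ disjoint transpositions. Let $\tau$ be the maximum
of the numbers $\psi(x_k)$.

\begin{lem}\label{ToInv}
If $g\in G$ is short, then $h(g)\ll(\log\log n)\,\tau$.
\end{lem}
\begin{proof}
An orthogonally indecomposable $\gen g$-module is a sum of at most two
indecomposable modules. So $V$ is an orthogonal sum of $g$-invariant
\emph{blocks} of dimension at most $40$.

\emph{Step 1: making room.} Let $\mathcal B$ be a set of blocks, and let
$r\in\pi$. Choose two blocks such that the corresponding components of $g_r$
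generate the same subgroup of $I/G$ as all its components. Divide the other
members of $\mathcal B$ into two halves. Then $g_r=b_1b_2$, where $b_j\in G$ acts
on each block as a power of $g_r$ and is trivial on the $j$-th half. By
Lemma~\ref{Sub}(b) we may replace $g_r$ by some $b_j$, at the cost of a factor
$2$. We then replace $\mathcal B$ by the $j$-th half. Start with the set of all
blocks, and do this for each $r\in\pi$. Since $2^{|\pi|}=n^{o(1)}$, we may assume
that $g$ is trivial on a sum $R$ of blocks with $\dim R\ge\sqrt n$. The subspaces
of $R$ used below are mutually orthogonal, and their total dimension is
$O(4^{|\pi|})$.

\emph{Step 2: types.} On a block $X$ outside $R$, the element $g$ lies in an
abelian $\pi$-group $A\le I(X)$. This group is generated by the unipotent part
of $g|_X$, the groups $Z_i$ of its semisimple part, and the scalars $\pm1$ on the
eigenspaces of the semisimple part for $\pm1$. Up to isometry, the number of
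such pairs $(X,A)$ is bounded independently of $q$. Call them $(X^j,A^j)$, and
identify each block with its model. Fix a hyperbolic space $Y$ of bounded even
Witt index which contains the orthogonal sum of all $X^j$, and for which $G(Y)$
is perfect. For each $r\in\pi$, choose two copies $Y_r,Y_r'$ of $Y$ in $R$.

Let $c_r$ act on $X^j\le Y_r$ as the product in $A^j$ of all components of $g_r$
of type $j$, and trivially on the orthogonal complement of these spaces. Then
$c_r$ and $g_r$ have the same image in $I/G$, so $c_r\in G(Y_r)$. By
Lemma~\ref{Sub}(b), we may replace each $g_r$ by $g_rc_r^{-1}$ or by $c_r$. Call
$r$ of the first or the second kind accordingly.

\emph{Step 3: primes of the second kind.} Let $P$ be a Sylow $r$-subgroup of
$G(Y_r)$ containing $c_r$. By the focal subgroup theorem, $P$ is generated by at
most $\log_r|P|$ elements $a^{-1}b$, where $a,b\in P$ are conjugate in $G(Y_r)$.
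As in Whitehead's lemma, we have
$$(a^{-1}b,1)=(a^{-1},a)(b,a^{-1})$$
in the group $P\times P$ acting on $Y_r\perp Y_r'$. The last factor is conjugate
to $(a,a^{-1})$ under $G(Y_r)$, which centralizes the other primary parts of our
element. So we may replace $c_r$ by an $r$-element $(a_r,a_r^{-1})$. The total
cost is at most $2^{|\pi|}$ times the number of divisors of $|G(Y)|$, and this is
$q^{o(1)}$.

\emph{Step 4: primes of the first kind.} For these $r$, count the spaces
$X^j\le Y_r$ as blocks. Add further blocks from $R$ until the number $m_j$ of
blocks of type $j$ is a $\pi'$-number with $m_j>1$ and $m_j\equiv1\pmod8$. By the
sieve of Eratosthenes, $O(4^{|\pi|})$ additional blocks suffice. Our element now
lies in the abelian group $K_1\times K_2\le G$, where
$$K_1=\prod_j\bigl\{(b_i)\in(A^j)^{m_j}\ \big|\ \textstyle\prod_ib_i=1\bigr\}$$
and $K_2$ is generated by the elements $(a_r,a_r^{-1})$.

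Let $x$ permute the blocks of each type cyclically. This is a $\pi'$-element of
$G$, of order $n^{O(1)}$. It centralizes $K_2$, and $C_{K_1}(x)=1$ because $m_j$
is prime to $|A^j|$. By Lemma~\ref{Descent},
$$h(K_1\times K_2)\le O(\log\log n)\,h(\gen x\times K_2).$$
Let $t$ reverse each of these cycles of blocks, and interchange $Y_r$ and $Y_r'$
for each $r$ of the second kind. Each $(m_j-1)/2$ is divisible by $4$, and four
copies of a non-degenerate space form a hyperbolic space of even Witt index. So
$t$ interchanges two orthogonal hyperbolic spaces of even Witt index, and is
trivial on their orthogonal complement. Thus $t$ is $I$-conjugate to some $x_k$,
and in particular $t\in G$. Finally, $t$ inverts $\gen x\times K_2$, and all
elements of $t(\gen x\times K_2)$ are conjugate to $t$. By Lemma~\ref{Coset},
$h(\gen x\times K_2)\le\tau$.
\end{proof}

\subsection{The main term}\label{Tori}

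Consider pairs $(W,T)$, where $W\le V$ is non-degenerate of dimension $j$ with
$\sqrt n<j<n-\sqrt n$, and $T$ is a cyclic maximal torus of $I(W)$ belonging to a
single cycle in the Weyl group. In the unitary case there is one $I$-class of
pairs for each $j$, with $|T|=q^j-(-1)^j$. Otherwise there are two classes for
each even $j$, with $|T|=q^{j/2}\pm1$. In all cases $|N_{I(W)}(T):T|=j$. Let
$\mathcal T$ be a set of representatives, so that $|\mathcal T|=n-O(\sqrt n)$.
Put $L_T=G\cap(T\times I(W^\perp))$.

\begin{lem}\label{Surplus}
We have
$\displaystyle M\ll(\log n\log\log n)\,\frac1n\sum_{\mathcal T}h(T\cap G)$.
\end{lem}
\begin{proof}
By Lemmas~\ref{ToPi}--\ref{ToInv}, $M\ll(\log n\log\log n)\,\tau$. Let
$\tau=\psi(x_b)$. For even $a$, Lemma~\ref{Sub}(b) gives
$$\tau\le\psi(x_a)+\psi(x_{b-a})\ \ (a\le b),\qquad
\tau\le\psi(x_a)+\psi(x_{a+b})\ \ (a+b\le w/2).$$
Use the first inequality if $b\ge w/4$, and the second otherwise. It follows that
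$\psi(x_k)\ge\tau/2$ for at least $w/16-1$ even numbers $k\le w/2$.

Take such a $k$ with $2k>\sqrt n$, and let $T=\GL_1(Q^k)\le\GL_k(Q)\le\GL_w(Q)$.
This torus represents a member of $\mathcal T$. It suffices to show that
$h(T\cap G)\ge\psi(x_k)/4$. If $q$ is odd, the involution of $T$ is conjugate to
$x_k$, and we are done. Let $q$ be even, and let $E$ be the unipotent radical of
the parabolic subgroup of type $(k,k)$ of $\GL_{2k}(Q)$. Then $E$ contains a
conjugate of $x_k$. An element $y\in T\cap G$ of prime order normalizes $E$, with
$C_E(y)=1$. So $2h(T\cap G)\ge\psi(y)\ge h(E)\ge\psi(x_k)/2$.
\end{proof}

\begin{lem}\label{Approx}
We have
$\displaystyle h(G)=\frac1n\sum_{\mathcal T}h(L_T)+O(n^{-1/2}\log^2n)\,M$.
\end{lem}
\begin{proof}
Call $g\in L_T$ \emph{adapted} to $(W,T)$ if its eigenvalues on $W$ are simple
eigenvalues on $V$. Then $T=C_{I(W)}(g|_W)$. Distinct pairs to which $g$ is
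adapted have orthogonal spaces $W$. So the sum $\beta(g)$ of $(\dim W)/n$ over
these pairs lies in $[0,1]$. The stabilizer of $(W,T)$ in $I$ has order
$(\dim W)\,|L_T|\,|I:G|$. Double counting therefore gives
\begin{equation}\label{Count}
\frac1{|G|}\sum_{g\in G}\beta(g)\psi(g)
=\frac1n\sum_{\mathcal T}\frac1{|L_T|}\sum_{g\in L_T\text{ adapted}}\psi(g),
\end{equation}
and the same holds with $1$ in place of $\psi$.

Fix the component of $g\in L_T$ on $W^\perp$. Its component on $W$ runs through
a coset of $T\cap G$, which has at least $|T|/(q+1)$ elements. Only
$O(n|T|^{1/2})$ of them have a repeated eigenvalue or share an eigenvalue with
the fixed component. As $|T|\ge q^{\sqrt n/2}-1$, the proportion of non-adapted
elements in $L_T$ is $O(n^{-1/2})$. Hence the non-negative function $1-\beta$ has
mean $O(n^{-1/2})$. The lemma now follows from (\ref{Count}), since
$|\psi|\le\lambda(G)M$ and $\lambda(G)=O(\log^2n)$.
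\end{proof}

\subsection{The induction}

We do not know that the classical groups of small dimension are positive. We
therefore measure their possible failure, and show that its effect dies out.

\begin{thm}\label{ClassThm}
All but finitely many of the groups $G(V)$ are positive.
\end{thm}
\begin{proof}
Fix $q$ and the kind of form. Let $\delta_n\ge0$ be least such that
$h(G(V))\ge-\delta_nM(\psi)$ for all $V$ of dimension $n$ and all admissible
$\psi$. It is finite by Lemma~\ref{Cyc}. Averaging over $I$ does not increase
$M(\psi)$, so it suffices to consider $I$-invariant $\psi$. Put $e=1$ in the
unitary case and $e=2$ otherwise, and let
$$D_n=\frac en\sum_{j<n,\ j\equiv n\ (\mathrm{mod}\ e)}\delta_j.$$

The group $(T\cap G)\times G(W^\perp)$ is normal in $L_T$, with abelian quotient.
The function $\psi_{T\cap G}$ on $G(W^\perp)$ satisfies
$M(\psi_{T\cap G})\le M$. Therefore
$$h(L_T)\ge h(T\cap G)-\delta_{n-\dim W}\,M.$$
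Combine this with Lemmas~\ref{Surplus} and~\ref{Approx}. For $q\le n^4$ and $n$
large, the error term in Lemma~\ref{Approx} is at most half of the lower bound
from Lemma~\ref{Surplus}. So, after enlarging $n_0$, there is
$\kappa(q)=q^{o(1)}$ such that
\begin{equation}\label{Rec}
\delta_n\le\max\{0,D_n-c_n\},\qquad c_n=\frac1{\kappa(q)\log n\log\log n},
\end{equation}
whenever $n\ge n_0$ and $n^4\ge q$.

Let $q\ge\max\{q_0,n_0^4\}$. By Proposition~\ref{SmallDim}, $\delta_n=0$ for
$n^4\le q$. Then (\ref{Rec}) and induction give $\delta_n=0$ for all $n$.

Finitely many $q$ remain. Fix one of them, and let $n$ run through the large
members of a residue class modulo $e$. We have $(n+e)D_{n+e}=nD_n+e\delta_n$. If
$D_n>c_n$ for all large $n$, then (\ref{Rec}) gives
$D_{n+e}\le D_n-ec_n/(n+e)$. This is impossible, since $D_n\ge0$ and
$\sum c_n/n$ diverges. So $D_n\le c_n$ for some large $n$. Then $\delta_n=0$, and
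$D_{n+e}\le nc_n/(n+e)\le c_{n+e}$, because $nc_n$ is increasing. By induction,
$\delta_n=0$ from this point on.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Proposition~\ref{Red} it suffices to prove positivity. Parts (a) and (b) are
Theorems~\ref{AltThm} and~\ref{LinThm}. Proposition~\ref{BddRank} covers all but
finitely many exceptional groups of Lie type. Theorem~\ref{ClassThm} covers all
but finitely many unitary, symplectic and orthogonal groups. Part (c) now follows
from the classification of the finite simple groups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MainCor}]
By Theorem~\ref{Main}(c) and \cite{Na}, there is a constant $c>0$ that works for
all finite simple groups. Let $(G_i)$ be a composition series of $G$. An
isovariant map $V\to W$ restricts to isovariant $G_{i+1}/G_i$-maps
$V^{G_i}\to W^{G_i}$. Adding the resulting inequalities gives both assertions.
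\end{proof}

\end{document}
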